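\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}
\title{Learning L\'evy Driven Long Term Average Impulse Control at the Optimal Rate in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long term average impulse control of a L\'evy process in $\R^d$ whose law is unknown. We give a step by step technique that builds a strategy from the observed path, without assuming any shape of the optimal stopping region or any smoothness of the L\'evy measure. For a finite set $B$ of restarting points its regret at time $T$ is of order $\sqrt{T(1+\log|B|)}$, with a constant that does not depend on $d$, and this order is optimal. For compact $B$ the regret is of order $\sqrt{dT\log T}$. The key is a theorem on optimal stopping: every stopping problem driven by independent increments can be solved from $n$ sample paths with an expected loss of order $n^{-1/2}$, uniformly in the number of steps, the state space and the path dependence of the reward.
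\end{abstract}

\section{Introduction}

Impulse control describes decisions that carry a fixed cost, such as harvesting a stand or replenishing a stock. For systems that are meant to run indefinitely, the natural objective is the average gain per unit of time. Christensen and Sohr \cite{CS} treated this problem for a general real L\'evy process. They reduce it to optimal stopping over one cycle and use the ladder height process to give conditions under which an $(s,S)$ strategy is optimal. For discounted results with one-sided jumps see \cite{Yam}. In several dimensions explicit solutions are rare and one relies on numerical methods, see \cite{AEZ}.

All these approaches need the law of the process, and in applications nobody knows it. Estimating the optimal boundaries is already suggested at the end of \cite{CS}, and data-driven control has since become a subject of its own. Christensen and Strauch \cite{CSt} obtain a regret of order $T^{-1/3}$ per unit of time for impulse control of a scalar diffusion with unknown drift. Related stopping problems are studied in \cite{CDS}. For multidimensional reflected diffusions, the rates in \cite{CHT} deteriorate with the dimension. The closest earlier result is due to Christensen, Strauch and Trottner \cite{CST}. They consider a one-dimensional reflection problem for a L\'evy process that is derived from \cite{CS}, and learn its optimal boundary with an error of order $\sqrt{\log T/T}$. Their method estimates the generator of the ladder height process. It needs an optimal rule of threshold type and mixing of the overshoots, and it has no counterpart in $\R^d$.

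In several dimensions there is reason to expect a curse of dimensionality. The optimal rule is an arbitrary subset of $\R^d$, and for $d\ge3$ a general distribution is estimated from $T$ observations only at the rate $T^{-1/d}$ in Wasserstein distance \cite{Dud}. We show that the control problem escapes this. In every dimension the regret grows like $\sqrt T$, up to a factor $\sqrt{\log T}$ if there are infinitely many restarting points. The only price that grows with the size of the problem is the one for choosing the restarting point, and we determine it exactly for finite sets. Choosing the stopping rule costs the same in all dimensions.

The reason is Theorem \ref{thm:stop}, which concerns backward induction with empirical laws. Random trees of this kind are classical \cite{BG,KMN}, but their usual error bounds grow with the number of steps. That is fatal in continuous time, where the number of steps must tend to infinity. For the prophet inequality problem, in which the reward is simply the current observation, bounds free of the number of steps were found by Guo, Huang, Tang and Zhang \cite{GHTZ} up to logarithms, and by Jin, Kesselheim, Ma and Singla \cite{JKMS} without them. We take from \cite{JKMS} the idea of viewing the errors of the recursion as a martingale in reversed time. In their problem the value at each step is a single number, whereas here it is a function of the whole past. We evaluate the errors along an independent path and identify their total variance with the quadratic variation of the \emph{empirical} Snell envelope. That quantity is controlled by an inequality of Garsia \cite{Gar}.

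\subsection{Structure of the article}
Section \ref{sec:main} presents the technique, the main theorems and two special cases. Section \ref{sec:setup} contains the precise model and some estimates. The stopping theorem is proved in Section \ref{sec:stop}. Section \ref{sec:restart} deals with the value and the restarting point, and Section \ref{sec:valid} assembles the regret bound. The lower bound is proved in Section \ref{sec:lower}. In Section \ref{sec:appl} we verify the assumptions in the special cases and discuss what remains open.

\section{Main Results}\label{sec:main}

Let $X$ be a L\'evy process in $\R^d$. At times $\theta_1,\theta_2,\dots$ the controlled process $Z$ is shifted from its position $Z_{\theta_n,-}$ to a point $y_n$ of a compact set $B$. As in \cite{CS}, the gain up to time $T$ is
\[
\Pi_T=\sum_{n\ge1:\,\theta_n\le T}\big(\gamma(Z_{\theta_n,-})-\gamma(y_n)-K\big)-\int_0^Th(Z_s)\,ds .
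\]
A cycle that starts in $y$ and returns to $y$ after time $s$ earns
\[
R^y_s=\gamma(y+X_s)-\gamma(y)-K-\int_0^sh(y+X_v)\,dv .
\]
We know $\gamma$, $h$, $K$ and a region $D$ that a good cycle does not leave before it ends. We do not know the law of $X$. Our benchmark is the best average gain $\rho=\sup_{y,\tau}\E R^y_\tau/\E\tau$ of such a cycle, and the \emph{regret} of a strategy is
\[
\Reg(T)=\rho T-\E\,\Pi_T .
\]
In both special cases below, $\rho$ is the optimal long term average over all strategies that know the law. The law ranges over a class $\mathcal P$ defined by moment bounds and a margin $\eta>0$, see Definition \ref{def:class}.

The shifts are known, so observing $Z$ amounts to observing $X$. Given the path on $[0,t]$, the technique is as follows.
\begin{enumerate}
\item \emph{Split the data.} Let $B_t\subseteq B$ be a smallest $(t^{-1/2}\wedge\eta)$-net of $B$ and put $r=2\lceil\log_2|B_t|\rceil+5$. Cut the path into batches $0,\dots,r$ of length $u=t/(r+1)$, and set
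\begin{equation}\label{eq:par}
\delta=\frac1u,\qquad m=\Big\lfloor \frac{u^{3/2}}4\Big\rfloor,\qquad n_k=\Big\lfloor\frac{u}{2(1+k\delta)^2}\Big\rfloor\quad(0\le k<m).
\end{equation}
In each batch reserve $n_k$ pieces of length $\delta$ for step $k$. All pieces are disjoint.
\item \emph{Estimate the value and the restarting point.} For a batch $i$, a point $y\in B_t$ and a real $\lambda$, solve by backward induction the problem of stopping $R^y_s-\lambda s$ on the grid $\delta\mathbb N$, with the increments in step $k$ drawn from the $n_k$ reserved pieces. Let $\hat\rho_i(y)$ be the $\lambda$ at which the value changes sign, and $\hat\rho(y)$ the median of $\hat\rho_1(y),\dots,\hat\rho_r(y)$. Let $\hat y$ maximize $\hat\rho$ and put $\hat\lambda=\hat\rho(\hat y)$.
\item \emph{Learn the stopping rule.} Solve the same problem for $(\hat y,\hat\lambda)$ with batch $0$. Call the resulting stopping time $\hat\tau$.
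\end{enumerate}
For $t=1,2,4,\dots$ the cycle $(\hat y,\hat\tau)$ is then repeated during $[t,2t)$, with a safeguard described in Section \ref{sec:valid}.

Steps 2 and 3 rest on the following result.

\begin{thm}\label{thm:stop}
Let $\xi_0,\dots,\xi_{m-1}$ be independent, with values in arbitrary measurable spaces. Let $G_k$ be a known measurable function of $\xi_0,\dots,\xi_{k-1}$ for $0\le k\le m$, and assume that $G^*=\max_k|G_k|$ is square integrable. Given $n\ge2$ independent samples of each $\xi_k$, let $\hat\nu$ be the optimal stopping rule for the product of the empirical laws. Then, on a new independent sequence,
\[
\sup_\nu\E G_\nu-\E G_{\hat\nu}\le\frac{20\,\|G^*\|_2}{\sqrt{n-1}} .
\]
\end{thm}

The order $n^{-1/2}$ is already necessary for $m=1$, where one has to decide the sign of a mean. For a L\'evy process one takes the pieces of its path as the $\xi_k$, and the time grid may then be refined at no statistical cost.

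\begin{thm}\label{thm:main}
There is a strategy, not depending on the law of $X$, such that for all $X\in\mathcal P$ and $T\ge1$
\[
\Reg(T)\le C\sqrt{T\,(1+\log|B_T|)} .
\]
The constant $C$ depends only on the numbers $K,L,M,\eta$ of Section \ref{sec:setup}, and not on $d$.
\end{thm}

For finite $B$ we have $|B_T|\le|B|$. If $B$ lies in a ball of radius $a$, then $|B_T|\le(1+2a(\sqrt T\vee\eta^{-1}))^d$, which gives the order $\sqrt{dT\log T}$. The bound for finite $B$ cannot be improved.

\begin{thm}\label{thm:lower}
For every $d\ge1$ there is a problem in $\R^d$ with $|B|=2^d$, and with $K,L,M,\eta$ independent of $d$, such that every strategy satisfies
\[
\sup_{X\in\mathcal P}\Reg(T)\ge\sqrt{dT/24}-2\qquad\text{for all }T\ge d.
\]
\end{thm}

\subsection{Downward shifts on the line}
This is the model of \cite{CS}. Let $d=1$, allow only downward shifts, and let $\gamma$ and $h\ge0$ be Lipschitz. This covers linear holding and shortage costs as well as logistic payoffs.

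\begin{corollary}\label{cor:line}
Fix $a<b$ and $M_0,\eta>0$. Consider all L\'evy processes with $\E X_1\ge1/M_0$ and $\E|X_1|^{18}\le M_0$ for which an $(s,S)$ strategy with $a\le s$ and $s+3\eta\le S\le b$ is optimal. One strategy has regret $O(\sqrt{T\log T})$ against the optimal long term average, uniformly over these processes. If the restarting point is prescribed, the regret is $O(\sqrt T)$.
\end{corollary}

Unlike in \cite{CST}, fixed and running costs are present and nothing is assumed about overshoots. Lattice compound Poisson processes are included.

\subsection{Arbitrary shifts in $\R^d$}
Let $\gamma=0$, let $h\ge0$ be Lipschitz with $h(z)\to\infty$ as $|z|\to\infty$, and allow shifts to any point. We assume neither convexity nor unimodality of $h$.

\begin{corollary}\label{cor:free}
Fix $M_0>0$ and consider all L\'evy processes in $\R^d$ with $\E|X_1|^2\le M_0$ and $\Pro(|X_1|\ge1/M_0)\ge1/M_0$. There is one strategy whose expected cost up to time $T$ exceeds that of any other strategy, even one that knows the law and $T$, by $O(\sqrt{T\log T})$, uniformly over these processes.
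\end{corollary}

\section{Setup, toolbox and general results}\label{sec:setup}

\subsection{The control problem}
We work with the augmented filtration $(\F_t)$ of $X$, where $X_0=0$, and $|\cdot|$ is the Euclidean norm. The following data are known to the controller:
\begin{itemize}
\item a closed set $D\subsetneq\R^d$ and a compact set $B\subseteq D$ at distance at least $\eta>0$ from $\R^d\setminus D$;
\item for each $y\in B$ a closed set $A^y\supseteq\R^d\setminus D$, the set of states from which a shift to $y$ is allowed;
\item a fixed cost $K>0$, and $L$-Lipschitz functions $\gamma$ and $h\ge0$ with $|\gamma|,h\le L$ on $B$.
\end{itemize}
A \emph{strategy} starts in $y_0\in B$ at time $\theta_0=0$. It consists of stopping times $\theta_n\uparrow\infty$ and $\F_{\theta_n}$-measurable points $y_n\in B$ with
\[
Z_{\theta_n,-}:=y_{n-1}+X_{\theta_n}-X_{\theta_{n-1}}\in A^{y_n}.
\]
On $[\theta_n,\theta_{n+1})$ we set $Z_t=y_n+X_t-X_{\theta_n}$. A strategy is not obliged to act when $Z$ leaves $D$.

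Put $\sigma^y=\inf\{s\ge0:y+X_s\notin D\}$. A \emph{cycle} is a pair $(y,\tau)$, where $y\in B$ and $\tau\le\sigma^y$ is a stopping time with $\E\tau>0$ and $y+X_\tau\in A^y$. Its \emph{ratio} is $\E R^y_\tau/\E\tau$. By the renewal reward theorem, this is the long term average gain obtained by repeating the cycle. We let $\rho$ be the supremum of all ratios. The pair $(y,\sigma^y)$ is a cycle, the \emph{default cycle}, and at its end every restarting point is allowed.

A cycle $(y^*,\tau^*)$ \emph{has a margin} if the following holds a.s.\ for every $y\in B$ with $|y-y^*|\le\eta$: we have $\tau^*\le\sigma^y$, and the closed ball of radius $\eta$ around $y+X_{\tau^*}$ lies in $A^y$.

\begin{defn}\label{def:class}
For $M>0$, the class $\mathcal P$ consists of the L\'evy processes that satisfy the following conditions.
\begin{enumerate}[(P1)]
\item $\E|X_1|^2\le M$.
\item $\E[(\sigma^y)^4+(Q^y)^4]\le M$ for all $y\in B$, where
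\[
Q^y=K+\sup_{s\le\sigma^y}|\gamma(y+X_s)-\gamma(y)|+\int_0^{\sigma^y}h(y+X_s)\,ds .
\]
\item $\rho$ is the supremum of the ratios of the cycles that have a margin.
\end{enumerate}
\end{defn}

\subsection{Elementary estimates}
From now on $X\in\mathcal P$. The letters $c,C$ denote positive constants that depend only on $K,L,M,\eta$ and may change from line to line. Write $X$ as a drift plus a martingale. Doob's inequality and Wald's identities give, for $\delta\le1$ and integrable stopping times $\tau$,
\begin{equation}\label{eq:wald}
\E\sup_{s\le\delta}|X_s|^2\le10M\delta,\qquad\E|X_\tau|\le\sqrt M\big(\E\tau+\sqrt{\E\tau}\big).
\end{equation}

\begin{lemma}\label{lem:basic}
There are constants $c_0,\bar\rho,\tau_0>0$, depending only on $K,L,M,\eta$, with the following properties.
\begin{enumerate}[(i)]
\item $\Pro(\sigma^y\ge c_0)\ge1/2$ for all $y\in B$.
\item Every ratio is at most $\bar\rho$, and the ratio of every default cycle is at least $-\bar\rho$.
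\item If $|\lambda|\le\bar\rho$ and a cycle satisfies $\E[R^y_\tau-\lambda\tau]>-K/2$, then $\E\tau\ge\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leaving $D$ requires a displacement of at least $\eta$, so (i) follows from the first bound in \eqref{eq:wald}. The second bound and $h\ge0$ give
\[
\E R^y_\tau\le L\sqrt M\big(\E\tau+\sqrt{\E\tau}\big)-K .
\]
Hence every ratio is at most $L\sqrt M+L^2M/(4K)$. The ratio of a default cycle is at least $-2M^{1/4}/c_0$ by (P2) and (i). This proves (ii), and the displayed inequality also yields (iii).
\end{proof}

Put $Y^y=Q^y+\bar\rho\,\sigma^y$. For $|\lambda|\le\bar\rho$ and $s\le\sigma^y$ we have, using (P2),
\begin{equation}\label{eq:env}
|R^y_s-\lambda s|\le Y^y,\qquad\E\big[(Y^y)^2(1+\sigma^y)^2\big]\le C .
\end{equation}

\section{Solution of the Stopping Problem from Data}\label{sec:stop}

We prove Theorem \ref{thm:stop} in a form that allows constraints and lets the sample size decrease along the horizon. The latter is what makes unbounded cycle lengths affordable.

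Let $\xi_k$ have law $P_k$, and let $G_k$ and $G^*$ be as in Theorem \ref{thm:stop}. A \emph{prefix} of length $k$ is a tuple $x=(x_0,\dots,x_{k-1})$. For each $k$ we are given a measurable set of prefixes at which stopping is allowed, and for $k=m$ it is always allowed. A \emph{rule} is a stopping time $\nu\le m$ that stops only where this is allowed. We set $V=\sup_\nu\E G_\nu$.

Let $\zeta$ be a function of the whole sequence with values in $\{0,\dots,m-1\}$. We assume that $\{\zeta\ge k\}$ is determined by the prefix of length $k$, and that $G_k=G_{k+1}=\dots=G_m$ on $\{\zeta<k\}$. The choice $\zeta\equiv m-1$ is always possible.

The \emph{data} are $n_k$ samples from $P_k$ for each $k$, all independent, where $n_0\ge\dots\ge n_{m-1}\ge2$. Let $\hat P_k$ be the empirical law of the samples of step $k$. For a function $f$ of prefixes of length $k+1$ write $\hat P_kf(x)=\int f(x,z)\hat P_k(dz)$, and define $P_kf$ likewise. For \emph{all} prefixes, not only those built from the data, define $\hat V_m=G_m$ and
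\[
\hat V_k=\begin{cases}\max(G_k,\hat P_k\hat V_{k+1})&\text{where stopping is allowed,}\\ \hat P_k\hat V_{k+1}&\text{elsewhere.}\end{cases}
\]
Note that $\hat V_k$ uses only the data of the steps $k,\dots,m-1$. Let $\hat\nu$ be the first $k$ at which stopping is allowed and $\hat V_k=G_k$. With $\xi$ independent of the data, the true value of this rule is $J=\E[G_{\hat\nu}\mid\text{data}]$.

\begin{thm}\label{thm:stopgen}
Let $\varepsilon^2=\E\big[(G^*)^2/(n_\zeta-1)\big]$. Then
\[
\E[V-J]\le20\,\varepsilon\qquad\text{and}\qquad\E|\hat V_0-V|\le40\,\varepsilon .
\]
\end{thm}

Theorem \ref{thm:stop} is the case $n_k\equiv n$. For the proof, let $\hat\E$ denote expectation, for fixed data, over a sequence $\hat\xi$ with law $\hat P_0\otimes\dots\otimes\hat P_{m-1}$. Let $(\hat\F_k)$ be the filtration of $\hat\xi$. We use the following observation repeatedly.
\begin{equation}\label{eq:law}
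\parbox{0.86\textwidth}{After averaging over the data, $(\hat\xi_0,\dots,\hat\xi_{k-1})$ has law $P_0\otimes\dots\otimes P_{k-1}$ and is independent of the data of the steps $k,\dots,m-1$.}
\end{equation}
It holds because each $\hat\xi_j$ is a uniformly chosen sample of step $j$. In the same way, a true prefix followed by a resampled continuation has the true law. Since $|\hat V_k|$ is bounded by the mean of $G^*$ over resampled continuations, all variables below are square integrable.

The first lemma bounds the quadratic variation of the empirical Snell envelope. Its proof is Garsia's argument for increasing processes \cite{Gar}.

\begin{lemma}\label{lem:qv}
Evaluate $\hat V_k$ along $\hat\xi$ and put $q_k=\hat\E\big[(\hat V_{k+1}-\hat\E[\hat V_{k+1}\mid\hat\F_k])^2\big]$. For $0\le l<m$,
\[
\sum_{k=l}^{m-1}q_k\le25\,\hat\E\big[(G^*)^2\one_{\{\zeta\ge l\}}\big].
\]
\end{lemma}

\begin{proof}
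Let $a_k=\hat V_k-\hat\E[\hat V_{k+1}\mid\hat\F_k]\ge0$ and $A=\sum_{k=l}^{m-1}a_k$. On $\{\zeta<l\}$ the process $\hat V$ is constant from step $l$ on, so $A=0$ there. We have
\[
\hat\E\Big[\sum_{j\ge k}a_j\Bigm|\hat\F_k\Big]=\hat V_k-\hat\E[G_m\mid\hat\F_k]\le2\,\hat\E[G^*\mid\hat\F_k].
\]
As $a_k$ is $\hat\F_k$-measurable and $A^2\le2\sum_{k\ge l}a_k\sum_{j\ge k}a_j$, it follows that $\hat\E A^2\le4\,\hat\E[G^*\one_{\{\zeta\ge l\}}A]$. Thus $\|A\|\le4\|G^*\one_{\{\zeta\ge l\}}\|$ in the $L^2$ norm of $\hat\E$.

The martingale differences of $\hat V$ from step $l$ on add up to $G_m+A-\hat V_l$. This equals $W-\hat\E[W\mid\hat\F_l]$ for $W=(G_m+A)\one_{\{\zeta\ge l\}}$. By orthogonality, $\sum_{k\ge l}q_k\le\|W\|^2\le25\|G^*\one_{\{\zeta\ge l\}}\|^2$.
\end{proof}

The second lemma says that the empirical rule does not overfit.

\begin{lemma}\label{lem:gen}
$\E|\hat V_0-J|\le20\,\varepsilon$.
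\end{lemma}

\begin{proof}
Evaluate all functions along the independent sequence $\xi$. For $k<\hat\nu$ we have $\hat V_k=\hat P_k\hat V_{k+1}$, and $\hat V_{\hat\nu}=G_{\hat\nu}$. Therefore
\[
G_{\hat\nu}-\hat V_0=\sum_{k<\hat\nu}\big(\hat V_{k+1}-\hat P_k\hat V_{k+1}\big).
\]
The event $\{k<\hat\nu\}$ is determined by the data and by $\xi_0,\dots,\xi_{k-1}$. Integrating out $\xi_k$ in the $k$-th term gives
\begin{equation}\label{eq:gap}
J-\hat V_0=\E\Big[\sum_{k<\hat\nu}e_k\Bigm|\text{data}\Big],\qquad e_k=(P_k-\hat P_k)\hat V_{k+1}(\xi_0,\dots,\xi_{k-1}).
\end{equation}

Let $\mathcal G_k$ be generated by the whole sequence $\xi$ and the data of the steps $k,\dots,m-1$. Then $e_k$ is $\mathcal G_k$-measurable. The function $f=\hat V_{k+1}(\xi_0,\dots,\xi_{k-1},\cdot)$ is $\mathcal G_{k+1}$-measurable, and the samples of step $k$ are independent of $\mathcal G_{k+1}$. Hence $\E[e_k\mid\mathcal G_{k+1}]=0$. So $S_j=\sum_{k\ge j}e_k$ is a martingale as $j$ decreases from $m$ to $0$.

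Whatever the dependence of $\hat\nu$ on the data, $\sum_{k<\hat\nu}e_k=S_0-S_{\hat\nu}$. By \eqref{eq:gap} and Doob's inequality,
\begin{equation}\label{eq:doob}
\E|\hat V_0-J|\le2\,\E\max_j|S_j|\le4\Big(\sum_k\E e_k^2\Big)^{1/2}.
\end{equation}

It remains to compute the variances. Conditionally on $\mathcal G_{k+1}$, the variable $e_k$ is the error of a sample mean of $f$. The usual formula for the mean of the sample variance gives
\[
\E e_k^2=\frac{\E\Var_{P_k}(f)}{n_k}=\frac{\E\Var_{\hat P_k}(f)}{n_k-1}=\frac{\E q_k}{n_k-1}.
\]
In the last step we replaced the prefix of $\xi$ by that of $\hat\xi$, which \eqref{eq:law} permits.

Put $b_k=1/(n_k-1)$ and $b_{-1}=0$. This sequence is nondecreasing. Summation by parts, Lemma \ref{lem:qv} and \eqref{eq:law} with $k=m$ yield
\[
\sum_kb_k\E q_k=\sum_l(b_l-b_{l-1})\sum_{k\ge l}\E q_k\le25\sum_l(b_l-b_{l-1})\E\big[(G^*)^2\one_{\{\zeta\ge l\}}\big]=25\,\varepsilon^2 .
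\]
Inserting this into \eqref{eq:doob} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stopgen}]
Every fixed rule $\nu$ satisfies $\hat\E G_\nu\le\hat V_0$, and $\E\hat\E G_\nu=\E G_\nu$ by \eqref{eq:law}. Hence $\E\hat V_0\ge V$. Together with Lemma \ref{lem:gen} this gives $\E[V-J]\le\E[\hat V_0-J]\le20\varepsilon$. Since also $J\le V$,
\[
\E|\hat V_0-V|\le2\,\E(\hat V_0-V)^+\le2\,\E(\hat V_0-J)^+\le40\,\varepsilon .\qedhere
\]
\end{proof}

\section{The Value and the Restarting Point}\label{sec:restart}

We now carry out the technique of Section \ref{sec:main} for a fixed $t$ with $u\ge16$.

\subsection{The problem on the grid}
The parameters \eqref{eq:par} satisfy $\sum_kn_k\delta\le\frac u2(1+\delta)\le u$, so the pieces fit into one batch. Since $k\delta\le\sqrt u/4$, we also have
\begin{equation}\label{eq:nk}
n_k\ge2,\qquad n_k-1\ge\frac{u}{8(1+k\delta)^2}.
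\end{equation}
Let $\xi_k=(X_{k\delta+s}-X_{k\delta})_{s\le\delta}$, an element of the Skorokhod space. The reserved pieces, shifted to start at $0$, are independent samples of $\xi_k$.

For $y\in B$ and $|\lambda|\le\bar\rho$ we apply Section \ref{sec:stop} with
\[
G_k=R^y_{k\delta\wedge\sigma^y}-\lambda(k\delta\wedge\sigma^y),\qquad\zeta=\lfloor\sigma^y/\delta\rfloor\wedge(m-1).
\]
Stopping is forbidden at $k=0$. For $0<k<m$ it is allowed if $\sigma^y<k\delta$ or $y+X_{k\delta}\in A^y$. As $D$ is closed, these conditions and $G_k$ are measurable functions of the prefix of length $k$. Denote the true value by $V^y(\lambda)$ and the empirical value for batch $i$ by $\hat V^y_i(\lambda)$. By \eqref{eq:env} and \eqref{eq:nk}, Theorem \ref{thm:stopgen} applies with $\varepsilon\le Cu^{-1/2}$.

A rule $\nu$ defines a cycle $(y,\tau(\nu))$, where $\tau(\nu)=\nu\delta\wedge\sigma^y$ if $\nu<m$ and $\tau(\nu)=\sigma^y$ if $\nu=m$. We call it a \emph{grid cycle}. The default cycle is a grid cycle. The rewards $G_\nu$ and $R^y_{\tau(\nu)}-\lambda\tau(\nu)$ can differ only if $\sigma^y>m\delta$. Since $(m-1)\delta\ge\sqrt u/8$, we obtain from \eqref{eq:env}
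\begin{equation}\label{eq:trunc}
\E\big|G_\nu-R^y_{\tau(\nu)}+\lambda\tau(\nu)\big|\le2\,\E\big[Y^y;\,\sigma^y>m\delta\big]\le Cu^{-1/2}.
\end{equation}

Let $W^y(\lambda)$ be the supremum of $\E[R^y_\tau-\lambda\tau]$ over the grid cycles from $y$. Let $\rho_t(y)$ be the supremum of their ratios, which lies in $[-\bar\rho,\bar\rho]$ by Lemma \ref{lem:basic}. By \eqref{eq:trunc} we have $|V^y(\lambda)-W^y(\lambda)|\le Cu^{-1/2}$, and therefore
\begin{equation}\label{eq:VW}
\E\big|\hat V^y_i(\lambda)-W^y(\lambda)\big|\le Cu^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:grid}
$\max_{y\in B_t}\rho_t(y)\ge\rho-Cu^{-1/2}$.
\end{lemma}

\begin{proof}
By (P3) there is a cycle $(y^*,\tau^*)$ with a margin and with ratio at least $\rho-u^{-1/2}$. Choose $y\in B_t$ with $|y-y^*|\le u^{-1/2}\wedge\eta$, so that $\tau^*\le\sigma^y$. Write $g(\tau)=R^y_\tau-\rho\tau$. The Lipschitz property gives
\[
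\E g(\tau^*)\ge-u^{-1/2}\E\tau^*-L|y-y^*|(2+\E\tau^*)\ge-Cu^{-1/2}.
\]

Let $k^*=\lfloor\tau^*/\delta\rfloor+1$, $\tau'=k^*\delta\wedge\sigma^y$ and $H=\sup_{s\le\delta}|X_{\tau^*+s}-X_{\tau^*}|$. The strong Markov property and \eqref{eq:wald} give $\E H^2\le10M\delta$. Hence
\[
\E|g(\tau')-g(\tau^*)|\le L\,\E H+\delta\big(\bar\rho+L+L\,\E|X_{\tau^*}|+L\,\E H\big)\le Cu^{-1/2}.
\]

Define $\nu=k^*$ if $k^*<m$ and stopping is allowed at $k^*$, and $\nu=m$ otherwise. This is a rule. On the event $\{k^*<m,\,H\le\eta\}$ the margin makes stopping at $k^*$ allowed, so $\tau(\nu)=\tau'$ there. The complement of this event has probability at most $\Pro(\sigma^y\ge\sqrt u/8)+10M\delta/\eta^2\le C/u$. By \eqref{eq:env} and the Cauchy--Schwarz inequality, $\E|g(\tau(\nu))-g(\tau')|\le Cu^{-1/2}$.

Altogether $\E g(\tau(\nu))\ge-Cu^{-1/2}$. If this bound exceeds $-K/2$, then $\E\tau(\nu)\ge\tau_0$ by Lemma \ref{lem:basic}, and the claim follows on dividing by $\E\tau(\nu)$. Otherwise $u$ is bounded by a constant, and the claim follows from $\rho-\rho_t(y)\le2\bar\rho$.
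\end{proof}

\subsection{Estimating the root}
The function $\hat V_i^y$ is continuous and nonincreasing in $\lambda$. The precise definition of the root in Step 2 is
\[
\hat\rho_i(y)=\sup\big\{\lambda\in[-\bar\rho,\bar\rho]:\hat V_i^y(\lambda)\ge0\big\},\qquad\sup\emptyset=-\bar\rho .
\]
Taking medians is the standard way to boost confidence \cite{NY}. It makes a maximum over $B_t$ possible without exponential moments.

\begin{lemma}\label{lem:root}
The error $e=\max_{y\in B_t}|\hat\rho(y)-\rho_t(y)|$ satisfies $\E e\le Cu^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $y$ and $x>0$. Suppose that $\hat\rho_i(y)>\rho_t(y)+x$. Then $\lambda=\rho_t(y)+x$ lies in $[-\bar\rho,\bar\rho]$ and $\hat V^y_i(\lambda)\ge0$. By Lemma \ref{lem:basic}(iii), a grid cycle satisfies either $\E[R^y_\tau-\lambda\tau]\le-K/2$ or $\E\tau\ge\tau_0$. In the second case $\E[R^y_\tau-\lambda\tau]\le-x\tau_0$. As $x\le2\bar\rho$, we get $W^y(\lambda)\le-cx$.

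Now suppose that $\hat\rho_i(y)<\rho_t(y)-x$. Then $\lambda=\rho_t(y)-x$ lies in $[-\bar\rho,\bar\rho]$ and $\hat V^y_i(\lambda)<0$. A grid cycle with ratio above $\rho_t(y)-x/2$ satisfies $\E[R^y_\tau-\lambda\tau]\ge\frac x2\E\tau>0$, so $\E\tau\ge\tau_0$. Thus $W^y(\lambda)\ge x\tau_0/2$.

By \eqref{eq:VW} and Markov's inequality,
\[
\Pro\big(|\hat\rho_i(y)-\rho_t(y)|>x\big)\le p(x):=\frac{C}{x\sqrt u}.
\]
If the median deviates by more than $x$, then so do at least half of the $r$ independent estimates. For $p(x)\le1/8$ this has probability at most $2^rp(x)^{r/2}$. Since $|B_t|\le2^{r/2}$ and $r\ge4$, a union bound gives $\Pro(e>x)\le(8p(x))^{r/2}\le(8p(x))^2$. Integrating $\min(1,(8p(x))^2)$ over $x>0$ proves the lemma.
\end{proof}

\subsection{The learned cycle}
Let $\hat\nu$ be the empirical rule for $(\hat y,\hat\lambda)$ and batch $0$, and put $\hat\tau=\tau(\hat\nu)$. Write $\E_t$ for the expectation over a new cycle, given the path on $[0,t]$. The \emph{deficit} of the learned cycle is
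\[
\Delta=\E_t\big[\rho\hat\tau-R^{\hat y}_{\hat\tau}\big]\ge0 .
\]

\begin{proposition}\label{prop:deficit}
$\E\Delta\le Cu^{-1/2}$.
\end{proposition}

\begin{proof}
Batch $0$ is independent of $(\hat y,\hat\lambda)$. Theorem \ref{thm:stopgen}, applied conditionally, and \eqref{eq:trunc} show that
\[
\ell:=W^{\hat y}(\hat\lambda)-\E_t\big[R^{\hat y}_{\hat\tau}-\hat\lambda\hat\tau\big]
\]
satisfies $\E\ell\le Cu^{-1/2}$. All cycles have mean length at most $M^{1/4}$, and $\hat\lambda\le\rho_t(\hat y)+e$. Hence $W^{\hat y}(\hat\lambda)\ge-M^{1/4}e$. By Lemma \ref{lem:grid} we also have $\hat\lambda\ge\max_y\rho_t(y)-e\ge\rho-Cu^{-1/2}-e$. Therefore
\[
\Delta=(\rho-\hat\lambda)\,\E_t\hat\tau-W^{\hat y}(\hat\lambda)+\ell\le C(u^{-1/2}+e)+\ell ,
\]
and Lemma \ref{lem:root} completes the proof.
\end{proof}

\section{Proof of the Validity of the Technique}\label{sec:valid}

Let $T_j=2^j$ for $j\ge0$, and call $[T_j,2T_j)$ the $j$-th \emph{epoch}. Write $r_j,u_j,\hat y_j,\hat\tau_j,\Delta_j$ for the objects belonging to $t=T_j$. The epoch is \emph{active} if $u_j\ge16$. Put $N_j=\lceil2T_j/\tau_0\rceil$. A cycle that starts at time $\theta_n$ in $y_n$ is run as follows.
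\begin{itemize}
\item Suppose that $\theta_n$ lies in an active epoch $j$, that $y_n=\hat y_j$, and that fewer than $N_j$ learned cycles have been started in this epoch. Then run the learned cycle $\hat\tau_j$ and restart in $\hat y_j$.
\item Otherwise run the default cycle. Restart in $\hat y_j$ if $\theta_n$ lies in an active epoch $j$, and in $y_n$ if not.
\end{itemize}
All these shifts are allowed. The cap $N_j$ protects against the rare event that the learned cycle is far too short.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Counting cycles.} By Lemma \ref{lem:basic}(i), a default cycle lasts at least $c_0$ with conditional probability at least $1/2$. At most $1+s/c_0$ cycles of that length can start in an interval of length $s$. Hence, given the past at any stopping time,
\begin{equation}\label{eq:count}
\E\big[\text{number of default cycles started in the next $s$ units of time}\big]\le C(1+s).
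\end{equation}
Let $N$ be the number of cycles started in $[0,T]$. Then $\E N\le C(1+T)+\sum_{T_j\le T}N_j\le CT$. In particular $\theta_n\to\infty$.

\emph{Reduction to deficits.} Let $\tau_n$, $R_n$ and $Y_n$ be the length, the reward $R^{y_n}_{\tau_n}$ and the variable $Y^{y_n}$ of the cycle that starts at $\theta_n$. A completed cycle contributes $R_n+\gamma(y_n)-\gamma(y_{n+1})$ to $\Pi_T$, and the $\gamma$-terms telescope. Only cycle $N-1$ is incomplete, so
\[
\rho T-\Pi_T\le\sum_{n<N}(\rho\tau_n-R_n)+2L+2Y_{N-1}.
\]
The event $\{n<N\}=\{\theta_n\le T\}$ belongs to $\F_{\theta_n}$. Thus \eqref{eq:env} gives
\[
\E Y_{N-1}\le\Big(\E\sum_{n<N}Y_n^2\Big)^{1/2}\le C\sqrt T .
\]
For the same reason we may replace $\rho\tau_n-R_n$ by its conditional expectation given $\F_{\theta_n}$. This is $\Delta_j$ for a learned cycle of epoch $j$, and it is at most $C$ for a default cycle. We bound the expected sum of these terms epoch by epoch.

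\emph{Active epochs.} The learned cycles contribute at most $N_j\E\Delta_j\le CT_ju_j^{-1/2}$ by Proposition \ref{prop:deficit}. At most one default cycle is caused by $y_n\ne\hat y_j$. Further default cycles occur only on the event $F_j$ that $N_j$ learned cycles are completed within the epoch.

Given the past at the start of the first learned cycle, the lengths of these cycles are i.i.d.\ with second moment at most $M^{1/2}$. If $\Delta_j<K/2$, their mean is at least $\tau_0$ by Lemma \ref{lem:basic}(iii). The sum of $N_j$ of them then has mean at least $2T_j$. By Chebyshev's inequality it is at most $T_j$ with probability at most $C/T_j$. Therefore
\[
\Pro(F_j)\le\Pro(\Delta_j\ge K/2)+C/T_j\le Cu_j^{-1/2}.
\]
By \eqref{eq:count}, the default cycles contribute at most $C+CT_j\Pro(F_j)$. In total the epoch contributes at most $CT_ju_j^{-1/2}=C\sqrt{T_j(r_j+1)}$.

\emph{The remaining time.} An inactive epoch contributes at most $CT_j$ by \eqref{eq:count}. Since $T_j<16(r_j+1)$, this is again at most $C\sqrt{T_j(r_j+1)}$. The interval $[0,1)$ contributes at most $C$.

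Finally $r_j+1\le C(1+\log|B_T|)$ for $T_j\le T$, and $\sum_{T_j\le T}\sqrt{T_j}\le C\sqrt T$. This proves the theorem.
\end{proof}

\section{Optimality of the Rate}\label{sec:lower}

The proof uses Assouad's method, see \cite[Chapter 2]{Tsy}. It also applies to randomized strategies.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $B=\{-1,1\}^d$, $D=\{\|z\|_\infty\le2\}$, $A^y=\R^d$ and $K=\eta=1$. Put
\[
h(z)=5\min\big(2,(\|z\|_\infty-1)^+\big),\qquad\gamma(z)=\varphi(\|z\|_\infty).
\]
Here $\varphi=0$ on $[0,1]$, $\varphi(3)=-1$, $\varphi=1$ on $[5,\infty)$, and $\varphi$ is linear on $[1,3]$ and on $[3,5]$. We may take $L=5$.

Let $\epsilon=\sqrt{d/(6T)}$, so that $\epsilon^2\le1/6$. For $\vartheta\in B$ let $X$ be the compound Poisson process that jumps by $4s\mathbf e_i$ at rate $(1+\epsilon s\vartheta_i)/(2d)$, where $s=\pm1$ and $\mathbf e_1,\dots,\mathbf e_d$ are the unit vectors. The total rate is $1$, and $\sigma^y$ is the first jump time. Hence (P1) and (P2) hold with $M=40$. Every cycle has a margin, so $X\in\mathcal P$. For $y\in B$ we have $\gamma(y+4s\mathbf e_i)=sy_i$. The default cycle from $y$ therefore has ratio
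\begin{equation}\label{eq:ham}
\epsilon-1-\frac{2\epsilon}d\,\#\{i:y_i\ne\vartheta_i\}.
\end{equation}
In particular $\rho\ge\epsilon-1$.

Under any strategy all coordinates of $Z$ are odd integers. On such points define $w=0$ on $B$ and $w=\gamma-1$ off $B$. Then $-2\le w\le0$. A shift from $z$ to $y\in B$ earns $\gamma(z)-1\le w(z)-w(y)$. Let $\mathcal A$ be the generator of $X$. At $y\in B$ the quantity $\mathcal Aw-h$ equals \eqref{eq:ham}. Off $B$ it is at most $2-10$, which is below every value of \eqref{eq:ham}. Dynkin's formula now gives
\[
\E_\vartheta\Pi_T\le2+(\epsilon-1)T-\frac{2\epsilon}d\sum_{i=1}^d\int_0^T\Pro_\vartheta(Z^i_t\ne\vartheta_i)\,dt .
\]

Let $\vartheta'$ differ from $\vartheta$ only in coordinate $i$. The relative entropy of the two laws of $X$ on $[0,T]$ is
\[
\frac{T\epsilon}d\log\frac{1+\epsilon}{1-\epsilon}\le\frac{3T\epsilon^2}d=\frac12 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$. Hence
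\[
\Pro_\vartheta(Z^i_t\ne\vartheta_i)+\Pro_{\vartheta'}(Z^i_t\ne\vartheta'_i)\ge\tfrac12\qquad\text{for }t\le T.
\]
The average of the regret over $\vartheta\in B$ is thus at least $\frac{2\epsilon}d\cdot\frac{dT}4-2=\sqrt{dT/24}-2$.
\end{proof}

\section{Applications and Discussion of the Assumptions}\label{sec:appl}

In this section constants may depend on all data of the respective corollary, but not on the process within its class.

\subsection{Downward shifts on the line}
\begin{proof}[Proof of Corollary \ref{cor:line}]
Take $B=[a,b]$, $D=(-\infty,b+\eta]$ and $A^y=[y,\infty)$. If the restarting point $s$ is prescribed, take $B=\{s\}$ instead. Condition (P1) is clear.

For $t\ge1$ the Marcinkiewicz--Zygmund inequality gives $\E|X_t-t\,\E X_1|^{18}\le Ct^9$. Since $\E X_1\ge1/M_0$, we obtain $\Pro(\sigma^y>t)\le\Pro(X_t\le b+\eta-a)\le Ct^{-9}$. Thus $\E(\sigma^y)^8\le C$.

The variable $X^*=\sup_{s\le\sigma^y}|X_s|$ is at most the sum of the first $\lfloor\sigma^y\rfloor+1$ of the i.i.d.\ variables $\sup_{s\le1}|X_{n+s}-X_n|$, $n\ge0$. We use the following fact from \cite[Section 1.5]{Gut}: a sum of i.i.d.\ variables $U_n$ up to a stopping index $N$ has $q$-th absolute moment at most $C_q\,\E|U_1|^q\,\E N^q$ for $q\ge1$. It gives $\E(X^*)^8\le C$. As $Q^y\le C(1+\sigma^y)(1+X^*)$, condition (P2) follows.

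Let $\tau^*$ be the time at which the optimal $(s,S)$ strategy, started in $s$, first acts. Let $|y-s|\le\eta$. Before $\tau^*$ we have $y+X_t\le S+\eta\le b+\eta$. At $\tau^*$ we have $y+X_{\tau^*}\ge S-\eta\ge y+\eta$. So $(s,\tau^*)$ is a cycle with a margin. Its ratio is the optimal long term average, which no other ratio can exceed. Hence this value equals $\rho$ and (P3) holds. Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Arbitrary shifts in $\R^d$}
Here the region $D$ is not part of the problem, and we have to show that a ball does no harm.

\begin{proof}[Proof of Corollary \ref{cor:free}]
Write $\mathbb B_a$ for the closed ball of radius $a$ around $0$. By \eqref{eq:wald}, the mean exit time from $\mathbb B_1$ is bounded below uniformly. Restarting in $0$ at this time therefore has an average cost of at most some constant $\bar\kappa$.

For $a\ge1$ choose a smooth radial $\chi:\R^d\to[0,1]$ with $\chi=1$ on $\mathbb B_a$ and $\chi(z)=0$ for $|z|\ge a+1$, whose first and second derivatives are bounded independently of $a$. Since $\E|X_1|^2\le M_0$, the generator satisfies $\mathcal A\chi\le C_0$ for a constant $C_0$ that is independent of $a$. Fix $a$ so large that $h(z)\ge\bar\kappa+C_0K$ for $|z|\ge a$, and that $\mathbb B_a$ contains the initial state. Set $B=\mathbb B_{a+1}$, $D=\mathbb B_{a+2}$, $A^y=\R^d$ and $\eta=1$.

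In one of the $2d$ signed coordinate directions, $X_1$ advances by at least $1/(M_0\sqrt d)$ with probability at least $1/(2dM_0)$. So $\sigma^y$ has uniformly exponential tails. As $h$ is bounded on $D$, (P1) and (P2) hold.

Let $\kappa\le\bar\kappa$ be the infimum of $(K+\E\int_0^\tau h(y+X_s)\,ds)/\E\tau$ over $y\in B$ and over stopping times $\tau$ with $\E\tau>0$ that do not exceed the exit time of $y+X$ from $B$. These cycles have a margin. We claim that for all $z\in\R^d$ and all bounded stopping times $\tau$,
\begin{equation}\label{eq:free}
\E\int_0^\tau\big(\kappa-h(z+X_s)\big)\,ds\le K .
\end{equation}
Let $\alpha_1\le\beta_1\le\alpha_2\le\dots$ be the successive times at which $z+X$ enters $\{|\cdot|<a\}$ and then leaves $B$. By the definition of $\kappa$ and the strong Markov property, the interval $[\alpha_i\wedge\tau,\beta_i\wedge\tau)$ contributes at most $K\,\Pro(\alpha_i<\tau)$ to the left side of \eqref{eq:free}. Outside these intervals the integrand is at most $-C_0K$. Dynkin's formula for $\chi$ gives
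\[
\Pro(\alpha_{i+1}<\tau)\le C_0\,\E[\alpha_{i+1}\wedge\tau-\beta_i\wedge\tau].
\]
So the interval $[\beta_i\wedge\tau,\alpha_{i+1}\wedge\tau)$ contributes at most $-K\,\Pro(\alpha_{i+1}<\tau)$. Summing over $i$ leaves at most $K\,\Pro(\alpha_1<\tau)$, which proves \eqref{eq:free}.

Applying \eqref{eq:free} to $\tau\wedge n$ and letting $n\to\infty$ shows that every cycle has ratio at most $-\kappa$. Hence $\rho=-\kappa$ and (P3) holds. Now take any strategy with restarting points anywhere in $\R^d$, and apply \eqref{eq:free} to each of its cycles, cut off at time $T$. It follows that its expected cost up to time $T$ is at least $\kappa T-K$. By Theorem \ref{thm:main}, our strategy has expected cost at most $\kappa T+O(\sqrt{T\log T})$.
\end{proof}

\subsection{Scope of the results}
\begin{remark}
The Lipschitz conditions and the additive form $y+X$ of the dynamics enter only through Lemmas \ref{lem:basic} and \ref{lem:grid}, since Section \ref{sec:stop} allows arbitrary functionals of the driving path. Theorem \ref{thm:main} therefore carries over to other known dynamics with unknown L\'evy noise whenever (P2) and these two lemmas can be verified.
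\end{remark}

Three points are not settled here.
\begin{enumerate}
\item For infinite $B$, a factor $\sqrt{\log T}$ separates our upper and lower bounds.
\item The benchmark is the best cycle. It is the unrestricted optimum in Corollaries \ref{cor:line} and \ref{cor:free}. With general constraints $A^y$, or with intervention costs that are not of the form $K+\gamma(y)-\gamma(z)$, alternating between several restarting points may do better. We prove nothing about such strategies.
\item The results are statistical. The recursion in Steps 2 and 3 is finite, but in high dimension it can be very expensive to evaluate.
\end{enumerate}

\end{document}
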